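\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\DeclareMathOperator{\WLO}{WLO}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\contr}{contr}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}
\newcommand{\ct}{\mathfrak t}\newcommand{\cG}{\mathfrak g}\newcommand{\ck}{\mathfrak k}
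\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\sW}{\mathsf W}\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}\newcommand{\sN}{\mathsf N}\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Simplicial Chern-Simons theory and the shadow invariant\\ of links with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hahn gave a simplicial realization of the Chern-Simons path integral on $\Sigma\times S^1$ in the torus gauge. He showed that it reproduces Turaev's shadow invariant $|L|$ when the projection of $L$ consists of disjoint, simple, null-homotopic loops. For $G=SU(n)$ we give a realization which reproduces $|L|$ for \emph{every} framed link, in every genus and at every level. Here $L$ is colored by the defining representation, and all other colors follow by cabling. The quantum $6j$-symbols arise from a finite-dimensional oscillatory Gaussian integral. For Hahn's own realization and arbitrary $G$, we replace null-homotopy by a weaker condition which is sharp in terms of the colors, and we show that double points cannot be allowed.
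\end{abstract}

\section{Introduction}

The torus gauge of Blau and Thompson \cite{BT} turns the Chern-Simons path integral on $M=\Sigma\times S^1$ into an iterated integral of Gaussian type. In \cite{Ha7a,Ha7b} Hahn discretized this integral and obtained a rigorous Wilson loop observable $\WLO_{rig}(L)$ for simplicial ribbon links $L$. His main result, Theorem 3.5 in \cite{Ha7b}, is the identity
\begin{equation}\label{eq:goal}
\WLO_{rig}(L)=|L|/|\emptyset|
\end{equation}
under two conditions. Condition (NCP)' asks that the projections of the ribbons to $\Sigma$ be embedded and pairwise disjoint. Condition (NH)' asks that they be null-homotopic. He later treated torus ribbon knots in $S^2\times S^1$ \cite{Ha9}.

In these cases the off-diagonal part of the gauge field contributes only a determinant, and no $6j$-symbol occurs. Whether the $6j$-symbols at the double points of a general link can be obtained from the integral is the main question raised in Sec.~8 of \cite{Ha7b}; see also \cite{Ha4}. The case of general links is left open in the review \cite{HaRev}, and we know of no later solution.

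We prove two theorems.
\begin{itemize}
\item Theorem \ref{thm:main} answers the question for $G=SU(n)$. We keep Hahn's cell complex, time derivative, determinant and limit procedures. We place the fields so that the residual $T$-gauge invariance is exact, write the holonomy in Gauss decomposed form, and rescale its off-diagonal part by one constant $\zeta=1+O(k^{-2})$. The resulting observable equals $|L|/|\emptyset|$ for all links. The value of $\zeta^2$ is forced, and no quantum group enters the definition.
\item Theorem \ref{thm:rig} concerns $\WLO_{rig}$ itself, for arbitrary $G$. Condition (NH)' can be dropped, provided that the non-separating components have minuscule colors. For every other color Eq.~\eqref{eq:goal} has a counterexample. It also fails for a knot with one double point, so some change of the discretization is unavoidable.
\end{itemize}

The crossing weights which we find are the trigonometric face weights of type $A$ \cite{JMO,We}, in the triangular form given by the exchange construction of Etingof and Varchenko \cite{EV}. That construction and Kitaev's ribbon operators \cite{Ki} suggested our ordering of the holonomy. Crossing Wilson lines have been related to (dynamical) $R$-matrices in perturbation theory in \cite{CWY,Aa}, and perturbative Chern-Simons theory is identified with the Reshetikhin-Turaev link invariants in \cite{CFG}. Shadow state sums also arise in combinatorial quantization \cite{BR}, where the quantum group is part of the input.

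Sec.~\ref{sec2} fixes notation. Sec.~\ref{sec3} describes the two realizations and states the theorems. Sec.~\ref{sec4} contains two lemmas on oscillatory integrals. The theorems are proven in Secs \ref{sec5} and \ref{sec6}, and Sec.~\ref{sec7} lists what remains open. The shadow invariant is recalled in the Appendix.

\section{The heuristic formula}\label{sec2}

\subsection{Basic notation}

Let $\Sigma$ be a closed connected oriented surface. Let $G$ be a simple, simply-connected compact Lie group with maximal torus $T$, Weyl group $\cW$ and Lie algebra $\cG=\ct\oplus\ck$. The invariant scalar product is normalized so that short coroots have square length $2$. We write $\Gamma=\ker(\exp_{|\ct})$ for the coroot lattice, $\Lambda\supset\Gamma$ for its dual, $\rho$ for the Weyl vector, and $m_\gamma(\cdot)$ for the weight multiplicities of the representation with highest weight $\gamma$.

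Fix an integer $k\ge c_{\cG}$, where $c_{\cG}$ is the dual Coxeter number. For $u\in\bR$ and $\beta,x\in\ct$ set
\[
q^u=e^{\pi iu/k},\qquad [u]=\frac{\sin(\pi u/k)}{\sin(\pi/k)},\qquad
\delta(\beta)=\prod_{\alpha>0}2\sin\pi\langle\alpha,\beta\rangle,\qquad
d(x)=\frac{\delta(x/k)}{\delta(\rho/k)} .
\]
Let $\ct_{reg}=\{\delta\ne0\}$ and $\Lambda_{reg}=\Lambda\cap k\,\ct_{reg}$. Let $\Lambda^k_+$ be the set of dominant weights of level at most $k-c_\cG$. Then $\cP=\rho+\Lambda_+^k$ consists of the points of $\Lambda$ in the open fundamental alcove dilated by $k$, and $d>0$ on $\cP$. The group $\cW_k=\cW\ltimes k\Gamma$ acts freely on $\Lambda_{reg}$ with fundamental domain $\cP$, and
\begin{equation}\label{eq:weyl}
d(\tau x)=\sgn(\tau)\,d(x),\qquad q^{|\tau x|^2}=q^{|x|^2}\qquad(\tau\in\cW_k,\ x\in\Lambda).
\end{equation}

For $G=SU(n)$ we have $c_\cG=n$ and $\langle X,Y\rangle=-\Tr(XY)/4\pi^2$. The defining representation $V$ has basis $e_1,\dots,e_n$ and weights $\eps_1,\dots,\eps_n$, with $\langle\eps_a,\eps_b\rangle=\delta_{ab}-1/n$. The matrix units are denoted by $E_{ab}$.

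\begin{convention}
The sign $\sim$ means equality up to a non-zero factor which does not depend on the link.
\end{convention}

\subsection{The path integral in the torus gauge}

In the torus gauge a connection has the form $\check A+A_c+B\,dt$. Here $B$ is a $\ct$-valued function on $\Sigma$, $A_c$ is a $\ct$-valued 1-form on $\Sigma$, and $\check A(t)$ is a $\cG$-valued 1-form on $\Sigma$ whose mean over $t\in S^1$ is $\ck$-valued. In oriented local coordinates the action is the sum of
\[
S(\check A,B)=2\pi k\int\langle\check A_1,(\partial_t+\ad B)\check A_2\rangle,\qquad
S(A_c,B)=2\pi k\int\langle A_{c,2},\partial_1B\rangle-\langle A_{c,1},\partial_2B\rangle .
\]
Let $\bE_B$ be the normalized expectation for $e^{iS(\check A,B)}D\check A$, and let $\sigma_0\in\Sigma$. Hahn's heuristic formula, in the form given in Sec.~2.4 of \cite{Ha9}, reads
\begin{equation}\label{eq:heur}
\WLO(L)\sim\sum_{y\in\Gamma}\int 1_{reg}(B)\Det(B)\,\bE_B\Bigl[\prod_i\Tr_{\rho_i}\Hol_{l_i}\Bigr]
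e^{-2\pi ik\langle y,B(\sigma_0)\rangle}e^{iS(A_c,B)}DA_c\,DB .
\end{equation}
The factor $\Det(B)$ combines the Faddeev-Popov determinant with the normalization of $\bE_B$. Eq.~\eqref{eq:heur} serves only as motivation.

\section{Simplicial realizations of $\WLO(L)$}\label{sec3}

\subsection{Zones and generic ribbon links}

As in \cite{Ha7b}, $S^1$ is replaced by $\bZ_N$, and $\Sigma$ carries a polyhedral cell decomposition $\cK=K_1$ with dual $K_2$. Let $\cQ$ be their common subdivision into tetragons, called $q\cK$ in \cite{Ha7b}. Each vertex $z$ of $\cQ$ is the barycenter of a cell of $\cK$, whose dimension we denote by $\dim z$. An edge $e$ of $\cQ$ has ends $e^+,e^-$ with $\dim e^-=\dim e^++1$. We say that $e$ is crossed \emph{positively} if $e^+$ lies on the left.

Draw a tetragon $F$, respecting the orientation, as a diamond whose western corner $\sW_F$ has dimension $0$. The eastern corner $\sE_F$ then has dimension $2$, and $\sN_F,\sS_F$ have dimension $1$. There are two positive ways of passing straight through $F$:
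\begin{center}
\emph{passage 1} enters through the side $\sW\sS$ and leaves through $\sN\sE$;\\
\emph{passage 2} enters through the side $\sS\sE$ and leaves through $\sW\sN$.
\end{center}
Every edge is the entrance of one passage and the exit of one passage. The passages therefore fit together into closed oriented strips, the \emph{zones}. The edges crossed by a zone are its \emph{rungs}.

\begin{definition}
A simplicial ribbon link $L=(R_1,\dots,R_m)$ in $\cQ\times\bZ_N$ is \emph{generic} if the projections of the $R_i$ run once, in either direction, through $m$ different zones. It is \emph{positive} if all these directions are positive.
\end{definition}

A generic ribbon is thus described by a cyclic sequence $e_1,F_1,e_2,F_2,\dots$ of rungs and tetragons, the level $t_j\in\bZ_N$ at which $F_j$ is passed, and the signed number $\nu(e_j)$ of vertical steps made over $e_j$.

The center lines of the projected ribbons form an oriented diagram $D\subset\Sigma$. Its double points $p$ lie in the tetragons which are passed twice. The two passages have different levels, since the ribbons are embedded and disjoint. The \emph{arcs} $f$ of $D$ are the components of $D$ minus its double points, and the \emph{faces} $Y$ are the components of $\Sigma\setminus D$. We write $Y_f^+$ and $Y_f^-$ for the faces to the left and to the right of $f$. Each vertex of $\cQ$ lies in one face.

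We represent levels by $0,\dots,N-1$. Let $w(f)$ be the signed number of steps from $N-1$ to $0$ along $f$. A double point of a positive link, with levels $t_1,t_2$ for the passages 1 and 2, has sign $+$ if $t_1>t_2$ and sign $-$ otherwise.

A link satisfying (NCP)' is generic and has no double points, cf. (FC3) and (FC4) in Sec.~5.0 of \cite{Ha7b}.

\subsection{The common form of the two realizations}

In both realizations $B$ is a $\ct$-valued function on the vertices of $\cQ$, and $\sigma_0$ is a vertex. Fix smooth functions $1^{(s)}:\ct\to[0,1]$, $s>0$, which are invariant under $\cW\ltimes\Gamma$, are supported in $\ct_{reg}$, and tend pointwise to the indicator function of $\ct_{reg}$ as $s\to0$. Set
\begin{gather}
1^{(s)}(B)=\prod_z1^{(s)}(B(z)),\qquad \Det(B)=\prod_z\delta(B(z))^{(-1)^{\dim z}},\label{eq:det}\\
(\hat L(\beta)A)(t)=N\bigl(e^{\ad(\beta)/N}A(t+1)-A(t)\bigr)\qquad(A:\bZ_N\to\cG,\ \beta\in\ct).\notag
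\end{gather}
Once the fields, the actions and the holonomies are specified, we define
\begin{equation}\label{eq:Z}
Z(L)=\lim_{s\to0}\sum_{y\in\Gamma}\int_\sim 1^{(s)}(B)\Det(B)\,\bE_B\Bigl[\prod_i\Tr_{\rho_i}\Hol_{R_i}\Bigr]
e^{-2\pi ik\langle y,B(\sigma_0)\rangle}e^{iS(A_c,B)}DA_c\,DB .
\end{equation}
The improper integrals $\int_\sim$ and $\bE_B$ are defined in Sec.~\ref{sec4}. The integrand is $0$ where $1^{(s)}(B)=0$. The observable is the quotient $Z(L)/Z(\emptyset)$.

\subsection{Hahn's realization $\WLO_{rig}(L)$}\label{sec:hahn}

We recall the following from Secs 3 and 5.5 of \cite{Ha7b}. The modifications (Mod1) and (Mod2) made there are included.
\begin{itemize}
\item[(a)] The field $\check A(t)+A_c$ is a $\cG$-valued cochain on the edges of $K_1$ and $K_2$. The action $S(\check A,B)$ couples each edge of $K_1$ only to its dual edge, through $\hat L(B(z))$, where $z$ is their common midpoint.
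\item[(b)] The vertex $\sigma_0$ lies off the projected ribbons. The function $B$ is affine on each tetragon and constant on the tetragons containing $\sigma_0$.
\item[(c)] $S(A_c,B)=-2\pi k\langle A_c,MB\rangle$ with $M=\star_K\circ\mathrm{pr}\circ d_\cQ$. Here $d_\cQ$ is the coboundary, $\mathrm{pr}$ averages over the two halves of each edge of $K_1$ or $K_2$, and $\star_K$ passes to dual edges. On the space in (b), $\ker M$ consists of the constants.
\item[(d)] Each face of a ribbon contributes to the holonomy the exponential of the mean of $\check A+A_c+B\,dt$ over its two boundary edges.
\end{itemize}
Hahn's Faddeev-Popov determinant, multiplied by his normalization integral $Z_B^{disc}$, is $\sim\Det(B)$. Hence (a)--(d) and Eq.~\eqref{eq:Z} define a number $Z_{rig}(L)$ with $\WLO_{rig}(L)=Z_{rig}(L)/Z_{rig}(\emptyset)$.

\subsection{Definition of $\WLO_\zeta(L)$}

Let $G=SU(n)$ and $\zeta\in\bC$. We use the following fields:
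\begin{itemize}
\item an arbitrary function $B$ from the vertices of $\cQ$ to $\ct$;
\item an element $A_c(e)\in\ct$ for each edge $e$ of $\cQ$, which represents the integral of $A_c$ across $e$;
\item two maps $A_{F,1},A_{F,2}:\bZ_N\to\cG$ with $\sum_tA_{F,i}(t)\in\ck$ for each tetragon $F$, which represent the components of $\check A$ along the two passages.
\end{itemize}
With $\nabla B(e)=B(e^+)-B(e^-)$, the actions are
\begin{equation}\label{eq:actions}
S(\check A,B)=\frac{2\pi k}{N}\sum_{F,t}\bigl\langle A_{F,1}(t),(\hat L(B(\sW_F))A_{F,2})(t)\bigr\rangle,\qquad
S(A_c,B)=-2\pi k\sum_e\langle A_c(e),\nabla B(e)\rangle .
\end{equation}

Write $X=X^-+X^0+X^+$ for the strictly lower triangular, diagonal and strictly upper triangular parts of a matrix. To the two passages through $F$ at level $t$ we assign
\begin{equation}\label{eq:U}
\begin{aligned}
U_1&=\bigl(1+\zeta A_{F,1}^-(t)\bigr)\,\exp\bigl(A^0_{F,1}(t)\bigr)\,\bigl(1+\zeta A_{F,1}^+(t)\bigr),\\
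U_2&=\bigl(1+\zeta A_{F,2}^+(t)\bigr)\,\exp\bigl(\bar A^0_{F,2}(t)\bigr)\,\bigl(1+\zeta A_{F,2}^-(t)\bigr),
\end{aligned}
\end{equation}
where $\bar A(t)=\frac12(A(t)+A(t+1))$. This average compensates for the half step by which $\hat L$ is off center. For a positive ribbon $R$ we set
\begin{equation}\label{eq:hol}
\Hol_R=\prod_j\exp\Bigl(A_c(e_j)+\frac{\nu(e_j)}{2N}\bigl(B(e_j^+)+B(e_j^-)\bigr)\Bigr)\,U(F_j,t_j)\ \in SL(n,\bC).
\end{equation}
The product runs from left to right, and $U(F_j,t_j)$ is $U_1$ or $U_2$ according to the passage used. Eq.~\eqref{eq:Z} now defines $Z_\zeta(L)$, and we put $\WLO_\zeta(L)=Z_\zeta(L)/Z_\zeta(\emptyset)$.

\begin{remark}
The measure does not depend on $L$, and $\Hol_R$ does not refer to the other ribbons or to the double points. For $\zeta=1$ the factors \eqref{eq:U} agree with the usual parallel transport to first order. The actions and the traces are exactly invariant under $T$-valued gauge transformations attached to the tetragons. The constant $\zeta$ can be moved into the action by rescaling the $\ck$-part of $\check A$.
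\end{remark}

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $G=SU(n)$, $k>n\ge2$, and
\begin{equation}\label{eq:zeta}
\zeta^2=\frac{\sin(\pi/k)}{\pi/k}.
\end{equation}
\begin{itemize}
\item[(i)] For every positive generic link $L$ colored by $V$, the number $\WLO_\zeta(L)$ is well-defined and
\[
\WLO_\zeta(L)=|L|/|\emptyset| .
\]
\item[(ii)] Every framed oriented link in $\Sigma\times S^1$ is isotopic to a positive generic link, for suitable $\cK$ and $N$.
\item[(iii)] No other value of $\zeta^2$ makes (i) true for all $\cK$ and $N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:colors}
In the situation of Theorem \ref{thm:main}, let $L$ be any framed oriented link with colors in $\Lambda_+^k$. Then $|L|/|\emptyset|=\sum_jc_j\WLO_\zeta(L_j)$, where the $L_j$ are finitely many cables of $L$ colored by $V$. The cabling patterns and the coefficients $c_j$ depend only on $n$, $k$ and the colors.
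\end{corollary}

Call a dominant weight \emph{minuscule} if all weights of its representation pair with all coroots in $\{0,\pm1\}$. We include the weight $0$.

\begin{theorem}\label{thm:rig}
Let $G$ be arbitrary, $k\ge c_\cG$, and let all colors lie in $\Lambda^k_+$.
\begin{itemize}
\item[(i)] $\WLO_{rig}(L)$ is well-defined for every generic link $L$.
\item[(ii)] Eq.~\eqref{eq:goal} holds if $L$ satisfies (NCP)' and every component with non-separating projection has a minuscule color.
\item[(iii)] Suppose that $\Sigma\neq S^2$ and that $\gamma\in\Lambda_+^k$ is not minuscule. Then, for suitable $\cK$, Eq.~\eqref{eq:goal} fails for a two-component link which satisfies (NCP)' and is colored by $\gamma$.
\item[(iv)] Let $\Sigma=S^2$, $G=SU(2)$ and $k\ge3$. Then, for suitable $\cK$ and $N$, Eq.~\eqref{eq:goal} fails for a generic knot with one double point and color $V$.
\end{itemize}
\end{theorem}

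A null-homotopic simple loop separates $\Sigma$, so part (ii) contains Theorem 3.5 of \cite{Ha7b}.

\section{Oscillatory Gauss-type integrals}\label{sec4}

Let $Q$ be a real quadratic form on a Euclidean space, with null space of dimension $n_0$. Following Sec.~4 of \cite{Ha7b} we set
\[
\int_\sim\Phi\,e^{iQ}dv=\lim_{\varepsilon\to0}(\varepsilon/\pi)^{n_0/2}\int\Phi(v)e^{-\varepsilon|v|^2}e^{iQ(v)}dv .
\]
For non-degenerate $Q$ we put $\bE[\Phi]=\int_\sim\Phi e^{iQ}dv\big/\int_\sim e^{iQ}dv$. The next two lemmas are variants of results in that section.

\begin{lemma}\label{lem:wick}
Let $Q(v)=\frac12\langle v,Hv\rangle$ with $H$ symmetric and invertible, and let $\Phi$ be entire of exponential type. Then $\bE[\Phi]$ exists. It is obtained by applying Wick's rule, with covariance $iH^{-1}$, to the Taylor series of $\Phi$.

In particular, if $Q(v_1,v_2)=\langle v_1,H'v_2\rangle$, then $v_1$ and $v_2$ have zero covariance with themselves, and $\bE[\langle v_1,\xi\rangle v_2]=iH'^{-1}\xi$.
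\end{lemma}

\begin{proof}
For $\varepsilon>0$ the Taylor series can be integrated term by term. The normalized integral is then $\sum_r\frac1{r!}\bigl(\frac12\langle\partial,C_\varepsilon\partial\rangle\bigr)^r\Phi(0)$ with $C_\varepsilon=(2\varepsilon-iH)^{-1}$. The derivatives of $\Phi$ at $0$ grow at most exponentially with their order. So this series converges uniformly as $C_\varepsilon\to iH^{-1}$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\mathcal B$ be a space of $\ct$-valued functions on the vertices of $\cQ$ which contains the constants. Let $M:\mathcal B\to\mathcal A$ be a linear map of Euclidean spaces whose kernel consists of the constants. For $j\in\mathcal A$ and a bounded, uniformly continuous $\Phi:\mathcal B\to\bC$ consider
\[
I(y)=\int_\sim\Phi(B)\,e^{2\pi i\langle A,j\rangle}\,e^{-2\pi ik\langle y,B(\sigma_0)\rangle}\,e^{-2\pi ik\langle A,MB\rangle}\,dA\,dB,\qquad y\in\Gamma .
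\]
\begin{itemize}
\item[(a)] The regularized integrals are $O(\sup|\Phi|)$, uniformly in $\varepsilon$ and $j$.
\item[(b)] If $j\notin\Image M$, then $I(y)=0$.
\item[(c)] Suppose that $kMB_j=j$ with $B_j(\sigma_0)=0$, and that $\beta\mapsto\Phi(\beta+B_j)$ is smooth and $\Gamma$-periodic. Then
\[
\sum_{y\in\Gamma}I(y)=C\sum_{x_0\in\Lambda/k\Gamma}\Phi(x_0/k+B_j).
\]
The series converges absolutely, and $C>0$ is independent of $\Phi$ and $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=\beta+B'$ with $\beta\in\ker M$ and $B'\perp\ker M$. Write $j=j'+j''$ with $j'\in\Image M$ and $j''\perp\Image M$. Let $r$ be the rank of $M$. After the $A$-integration, the regularized integral is the integral of $\Phi(B)e^{-2\pi ik\langle y,B(\sigma_0)\rangle}$ against
\[
e^{-\pi^2|j''|^2/\varepsilon}\,e^{-\varepsilon|B'|^2}\cdot
\Bigl[(\varepsilon/\pi)^{\dim\ct/2}e^{-\varepsilon|\beta|^2}d\beta\Bigr]\cdot
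\Bigl[(\pi/\varepsilon)^{r/2}e^{-\pi^2|j'-kMB'|^2/\varepsilon}dB'\Bigr].
\]
The first bracket is a probability measure. The second has a mass which is independent of $\varepsilon$ and $j$. This proves (a) and (b).

As $\varepsilon\to0$, the second bracket concentrates at the solution of $kMB'=j'$, and the first one computes the mean value of a periodic function. So in case (c), $I(y)$ is a fixed positive multiple of the Fourier coefficient of $\Phi(\cdot+B_j)$ at $ky\in\Lambda$. The sum of the Fourier coefficients over $k\Gamma$ is the average of the function over the finite subgroup $\frac1k\Lambda/\Gamma$ of $\ct/\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

\setcounter{subsection}{-1}
\subsection{Preparations}

\subsubsection*{\it a) Proof of part (ii)}

Choose a generic projection $D$ of the link. After adding kinks we may assume that the framing is horizontal. Add closed curves to $D$ until all complementary regions are discs with at least three corners. This is possible: first make them discs with corners, and then note that a small circle around every double point doubles the number of corners of each old region and creates only triangles.

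The dual cell decomposition consists of squares. Divide each of them into $r\times r$ squares, with $r$ large and odd. We obtain a polyhedral decomposition $\cK$ in which each curve of $D$ runs along the middle of a strip of squares. The left half of this strip is a zone. It has the vertices of $K_1$ on its left, so it is traversed positively. For large $r$ and $N$ the $S^1$-coordinate of the link can be approximated by levels and vertical steps. This proves (ii).

The resulting diagram is isotopic to $D$. The projected ribbons meet only near the double points, and they miss some vertex of $\cQ$.

\subsubsection*{\it b) The determinant of a step function}

\begin{lemma}\label{lem:euler}
Let $L$ be generic, and let $x$ be a function from the faces of $D$ to $k\,\ct_{reg}$, regarded as a function on the vertices of $\cQ$. Let $\sS_p$ be the southern corner of the tetragon containing the double point $p$. Then
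\[
\Det(x/k)=\delta(\rho/k)^{\chi(\Sigma)}\prod_Yd(x(Y))^{\chi(Y)}\prod_pd(x(\sS_p))^{-1}.
\]
\end{lemma}

\begin{proof}
A face $Y$ retracts onto the union of the closed cells of $\cQ$ contained in it. Therefore
\[
\chi(Y)-\sum_{z\in Y}(-1)^{\dim z}=2\,\#\{z\in Y:\dim z=1\}-\#\{e\subset Y\}+\#\{F\subset Y\}.
\]
Each vertex of dimension $1$ is the southern corner of exactly two tetragons. Each edge is a side at the southern corner of exactly one tetragon. So the right-hand side is a sum over the tetragons $F$ with $\sS_F\in Y$. Such an $F$ contributes $1-2+1=0$ if it is not passed, $1-1=0$ if it is passed once, and $1$ if it is passed twice. Finally, $\sum_z(-1)^{\dim z}=\chi(\Sigma)$.
\end{proof}

\subsubsection*{\it c) The crossing weights}

Set $c=2\pi i\zeta^2/k$, so that Eq.~\eqref{eq:zeta} means $c=q-q^{-1}$. Consider values $x_\sW,x_\sS,x_\sE,x_\sN\in k\,\ct_{reg}$ at the corners of a tetragon such that
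\[
x_\sS=x_\sE+\eps_a,\qquad x_\sW=x_\sS+\eps_b,\qquad x_\sN\in\{x_\sE+\eps_a,\ x_\sE+\eps_b\}.
\]
Put
\[
h=\langle x_\sE,\eps_a-\eps_b\rangle=\langle x_\sW,\eps_a-\eps_b\rangle,\qquad
\Theta=|x_\sW|^2+|x_\sE|^2-|x_\sN|^2-|x_\sS|^2 .
\]
We define $\sR^+$ by the following table, which also lists $\Theta$, and we put $\sR^-=q^{-\Theta}\sR^+$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
\text{case}&q^{1/n}\sR^+&\Theta\\ \hline
a=b&q&2-2/n\\
a\ne b,\ x_\sN=x_\sS&c/(1-q^{2h})&-2h-2/n\\
a>b,\ x_\sN\ne x_\sS&1&-2/n\\
a<b,\ x_\sN\ne x_\sS&\kappa(h)&-2/n
\end{array}
\qquad
\kappa(h)=1+\frac{c^2}{(1-q^{2h})(1-q^{-2h})}.
\end{equation}
For $c=q-q^{-1}$ we have $\kappa(h)=[h-1][h+1]/[h]^2$. In Steps 1 and 2 the constant $\zeta$ is arbitrary.

\subsection{Step 1: Performing the $\check A$-integration}

Fix $B$ with values in $\ct_{reg}$. Then $S(\check A,B)$ is non-degenerate, and different tetragons are decoupled. By Lemma \ref{lem:wick}, a tetragon which is passed once contributes $\bE_B[U_i]=1$.

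Now let $F$ be passed twice, at levels $t_1$ and $t_2$. Write $t_2-t_1\equiv r \pmod N$ with $0<r<N$. Put $u=r/N$, $\beta=B(\sW_F)$ and $A_i=A_{F,i}$. For $\xi\in\cG_\bC$, Lemma \ref{lem:wick} gives
\[
\bE_B\bigl[\langle A_1(t_1),\xi\rangle A_2(t_1+l)\bigr]=\frac{i}{2\pi k}\,\mathcal G(l)\xi,\qquad 1\le l\le N .
\]
Here $\mathcal G$ is $N$-periodic and solves $e^{\ad(\beta)/N}\mathcal G(l+1)-\mathcal G(l)=\delta_{l,0}$ on $\ck$. On $\ct$ it has mean zero and solves $\mathcal G(l+1)-\mathcal G(l)=\delta_{l,0}-1/N$. Substitution shows that, for $1\le l\le N$,
\[
\mathcal G(l)=\frac{e^{-l\ad(\beta)/N}}{1-e^{-\ad(\beta)}}\ \text{ on }\ck,\qquad
\mathcal G(l)=\frac12+\frac1{2N}-\frac lN\ \text{ on }\ct .
\]

On $\ct$ we have $\frac12(\mathcal G(r)+\mathcal G(r+1))=\frac12-u$. Hence
\begin{equation}\label{eq:cartan}
\bE_B\bigl[\exp\bigl(2\pi i\langle\eps_b,A_1^0(t_1)\rangle+2\pi i\langle\eps_a,\bar A_2^0(t_2)\rangle\bigr)\bigr]=q^{(2u-1)\langle\eps_a,\eps_b\rangle}.
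\end{equation}
For $a\ne b$ put $h_{ab}=k\langle\beta,\eps_a-\eps_b\rangle$. We have $X_{ba}=-4\pi^2\langle X,E_{ab}\rangle$ and $e^{\ad(\beta)}E_{ab}=q^{2h_{ab}}E_{ab}$. So the entry $A_1(t_1)_{ba}$ is paired only with $A_2(t_2)_{ab}$, and
\begin{equation}\label{eq:g}
g_{ab}:=\zeta^2\,\bE_B[A_1(t_1)_{ba}\,A_2(t_2)_{ab}]=-c\,\frac{q^{-2uh_{ab}}}{1-q^{-2h_{ab}}}=q^{-2(u-1)h_{ab}}\frac{c}{1-q^{2h_{ab}}}.
\end{equation}

Consequently each of the three factors of $U_1$ in Eq.~\eqref{eq:U} is paired only with the factor of $U_2$ in the same position. This gives
\begin{equation}\label{eq:JJ}
\bE_B[U_1\otimes U_2]=\Bigl(1+\sum_{b>a}g_{ab}E_{ba}\otimes E_{ab}\Bigr)\,q^{(2u-1)\Omega}\,\Bigl(1+\sum_{b<a}g_{ab}E_{ba}\otimes E_{ab}\Bigr),
\end{equation}
where $\Omega$ multiplies $e_b\otimes e_a$ by $\langle\eps_a,\eps_b\rangle$.

Consider the row $(b,a)$ of this matrix. Its indices are those with which the passages 1 and 2 enter $F$. The non-zero entries are $q^{(2u-1)\langle\eps_a,\eps_b\rangle}$ times the following numbers:
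\begin{equation}\label{eq:entries}
\begin{array}{ll}
g_{ab}&\text{in column }(a,b),\text{ if }a\neq b,\\
1&\text{in column }(b,a),\text{ if }a\ge b,\\
1+g_{ab}g_{ba}=\kappa(h_{ab})&\text{in column }(b,a),\text{ if }a<b .
\end{array}
\end{equation}

\subsection{Step 2: Performing the remaining integrations and limits}

Expand the traces by attaching an index $a(e)\in\{1,\dots,n\}$ to each rung of $L$. Set $j(e)=\eps_{a(e)}$ on these rungs and $j(e)=0$ on all other edges. The integrand in Eq.~\eqref{eq:Z} becomes a finite sum of terms of the kind considered in Lemma \ref{lem:loc}, with $M=\nabla$. Each $\Phi$ is smooth and bounded and has a bounded gradient, because the support of $1^{(s)}$ stays a positive distance away from the walls.

By Lemma \ref{lem:loc}(b), only those $j$ contribute for which $\nabla x=j$ has a solution, and we must evaluate $\Phi$ at $B=x/k$. The solutions for the various $j$ are exactly the functions $x$ on the faces of $D$ such that
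\begin{equation}\label{eq:state}
x(Y_f^+)-x(Y_f^-)\in\{\eps_1,\dots,\eps_n\}\quad\text{for every arc }f.
\end{equation}
Such an $x$ determines the indices. For the moment $x$ is $\ct$-valued.

At a double point, the incoming indices $b,a$ are those of Sec.~5.0\,c), and $h_{ab}=h$. The column $(a,b)$ in \eqref{eq:entries} corresponds to $x_\sN=x_\sS$. Comparing \eqref{eq:g} and \eqref{eq:entries} with \eqref{eq:table}, we see that in all four cases the double point contributes
\begin{equation}\label{eq:cross}
q^{(u-1)\Theta}\,\sR^+ .
\end{equation}

The vertical steps over a rung $e$ contribute
\begin{equation}\label{eq:vert}
\exp\Bigl(2\pi i\,\frac{\nu(e)}{2Nk}\bigl\langle x(e^+)-x(e^-),\,x(e^+)+x(e^-)\bigr\rangle\Bigr)=q^{\nu(e)(|x(e^+)|^2-|x(e^-)|^2)/N}.
\end{equation}
Put $\Delta_f=|x(Y_f^+)|^2-|x(Y_f^-)|^2$. Along an arc $f$ the numbers $\nu(e)$ add up to $Nw(f)+t_{\rm end}-t_{\rm start}$, where the last two terms are absent if $f$ is a circle. At a double point, the value of $\Delta$ on the incoming arc minus its value on the outgoing arc is $\Theta$ for passage 1 and $-\Theta$ for passage 2. So the product of all factors \eqref{eq:vert} is
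\begin{equation}\label{eq:vert2}
\prod_fq^{w(f)\Delta_f}\prod_pq^{(t_1-t_2)\Theta/N}.
\end{equation}

The number $u-1+(t_1-t_2)/N$ equals $0$ if $t_1>t_2$, and $-1$ if $t_1<t_2$. Hence \eqref{eq:cross} and the last factor in \eqref{eq:vert2} combine to $\sR^+$ at a positive double point and to $\sR^-$ at a negative one. We call this number $\sR_p(x)$.

If $x$ is translated by an element of $k\Gamma$, then $\Delta_f$ and $\Theta$ change by multiples of $2k$, and $h$ changes by a multiple of $k$. The periodicity required in Lemma \ref{lem:loc}(c) therefore holds. That lemma leaves a finite sum over $\Lambda$-valued $x$, in which we let $s\to0$. Together with Lemma \ref{lem:euler}, this shows that $Z_\zeta(L)$ exists and that
\begin{equation}\label{eq:sum}
Z_\zeta(L)\sim\sum_x\ \prod_Yd(x(Y))^{\chi(Y)}\prod_fq^{w(f)\Delta_f}\prod_p\frac{\sR_p(x)}{d(x(\sS_p))}.
\end{equation}
Here $x$ runs over the $\Lambda_{reg}$-valued solutions of \eqref{eq:state}, modulo simultaneous translation by $k\Gamma$.

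\subsection{Step 3: Reduction to one alcove}

From now on assume Eq.~\eqref{eq:zeta}. The pairing of a value of $x$ with a root is an integer not divisible by $k$, and it changes by at most $1$ across an arc. So all values of $x$ lie in one alcove. We can therefore write $x=\tau x'$ uniquely, with $\tau\in\cW$ and $x'$ a $\cP$-valued solution of \eqref{eq:state}. We claim that $x$ and $x'$ give the same term in Eq.~\eqref{eq:sum}.

The powers of $d$ differ by the factor $\sgn(\tau)^{\chi(\Sigma)}=1$. The numbers $\Delta_f$, $\Theta$ and $h$ are $\cW$-invariant. Only the last two rows of \eqref{eq:table} are affected, since they use the order of the indices. For $a\neq b$, let $P(a,b)$ be the set of double points with $x_\sN\ne x_\sS$, $x_\sS-x_\sE=\eps_a$ and $x_\sW-x_\sS=\eps_b$. It suffices to prove
\begin{equation}\label{eq:gauge}
\prod_{p\in P(a,b)}\kappa(h_p)=\prod_{p\in P(b,a)}\kappa(h_p).
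\end{equation}

For an arc $f$ with index $a$, put $h_f=\langle x(Y_f^-),\eps_a-\eps_b\rangle$ and $\lambda(f)=[h_f+1]/[h_f]$. This number is finite and non-zero, because $x$ is regular on both sides of $f$. For all other arcs put $\lambda(f)=1$. At each double point, divide the product of $\lambda$ over the two incoming arcs by its product over the two outgoing arcs.
\begin{itemize}
\item If $x_\sN=x_\sS$, the incoming and outgoing arcs carry the same data. The quotient is $1$.
\item At $p\in P(a,b)$, the face to the right of the arc with index $a$ changes from $x_\sE$ to $x_\sE+\eps_b$. The quotient is $[h_p+1][h_p-1]/[h_p]^2=\kappa(h_p)$.
\item At $p\in P(b,a)$ the change is reversed. Since $\kappa$ is even, the quotient is $\kappa(h_p)^{-1}$.
\item At the remaining double points, an arc with index $a$ can only cross an arc with index different from $a$ and $b$. This does not change $h_f$, and the quotient is $1$.
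\end{itemize}
The product of all quotients is $1$, since every arc which is not a circle is once incoming and once outgoing. This proves \eqref{eq:gauge}. Hence Eq.~\eqref{eq:sum} remains true with $x$ restricted to $\cP$-valued solutions of \eqref{eq:state}.

\subsection{Step 4: Comparison with the shadow invariant}

By Eq.~\eqref{eq:shadow} and Lemma \ref{lem:6j} in the Appendix, the restricted sum is $|L|$. Thus $Z_\zeta(L)=C|L|$, with $C\ne0$ independent of $L$. Since $|\emptyset|=\sum_{x\in\cP}d(x)^{\chi(\Sigma)}>0$, part (i) follows.

\subsection{Step 5: Uniqueness of $\zeta^2$}\label{sec:kink}

Let $L_8$ be a knot whose diagram is a figure-eight curve in a disc, with a positive double point and with $w=0$ on both arcs. It is an unknot with framing $1$ inside a ball, so
\begin{equation}\label{eq:kink}
|L_8|/|\emptyset|=q^{n-1/n}[n]\neq0 .
\end{equation}
The corners $\sN$ and $\sS$ of the double point lie in the same face. Hence only the first two rows of \eqref{eq:table} occur, and the reduction of Step 3 is valid for every $\zeta$. By Eq.~\eqref{eq:sum}, $\WLO_\zeta(L_8)$ is an affine function of $\zeta^2$. Its value at $\zeta=0$ lies in $q^{1-1/n}\bR$. This value differs from \eqref{eq:kink}, because $q^{n-1}\notin\bR$. So the function takes the value \eqref{eq:kink} at most once. This proves (iii). \qed

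\begin{remark}
For $n=2$ the value \eqref{eq:kink} can be checked by hand. Identify $\Lambda$ with $\bZ$, so that $d(x)=[x]$. If the outer face has the value $x$, the sum over the two lobes of $d(x_\sW)d(x_\sE)\sR^+$ is
\[
q^{-1/2}\bigl(2q[x+1][x-1]-q^{1-x}[x-1]+q^{x+1}[x+1]\bigr)=q^{3/2}[2][x]^2 .
\]
\end{remark}

\subsection{Proof of Corollary \ref{cor:colors}}

We use that $|L|/|\emptyset|$ is a quotient of Reshetikhin-Turaev invariants, cf. the Appendix. By the Jacobi-Trudi formula, each character of $SU(n)$ is an integer polynomial in the characters of $\wedge^rV$, $1\le r<n$. The same identity holds in the fusion ring. The invariant is additive in each color, and a product of colors may be replaced by parallel copies of the component.

The quantum version of $\wedge^rV$ is the image of the $q$-antisymmetrizer on $V^{\otimes r}$. This idempotent is a linear combination of braids, and it exists because $[1][2]\cdots[r]\ne0$ for $r<k$. Inserting it expresses $|L|$ through cables colored by $V$. Now apply Theorem \ref{thm:main}(i) and (ii) to each cable. \qed

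\section{Proof of Theorem \ref{thm:rig}}\label{sec6}

We work in the setting of Sec.~\ref{sec:hahn} and identify cochains with chains. For every $B$, the $K_2$-part of $\mathrm{pr}(d_\cQ B)$ is a coboundary. Therefore:
\begin{equation}\label{eq:bdry}
\text{the $K_1$-part of every element of $\Image M$ is a boundary.}
\end{equation}

\subsection{Step 1: The $\ck$-part of the holonomy does not contribute}

\begin{lemma}\label{lem:abelian}
Let $L$ be generic, and fix $s$ and $y$. The integral in Eq.~\eqref{eq:Z} does not change if $\check A$ is replaced by its $\ct$-component in the holonomies.
\end{lemma}

\begin{proof}
A horizontal face $\phi$ of a ribbon contributes $\exp(H+X)$, with $H=A_c(c_\phi)$ and $X=\check A(t_\phi)(c_\phi)$. Here $c_\phi$ is the mean of its two boundary edges, of which one is half an edge of $K_1$ and the other is half an edge of $K_2$. Vertical faces involve only $B$. Insert Duhamel's series
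\[
e^{H+X}=\sum_{r\ge0}\int_{u_l\ge0,\ \sum u_l=1}e^{u_0H}Xe^{u_1H}\cdots Xe^{u_rH}\,du .
\]
Use weight bases, split $X$ into its $\ct$-component and its root components, and apply Lemma \ref{lem:wick}. We obtain a series of integrals, over products of simplices, of terms
\[
\Phi(B)\,e^{2\pi i\langle A_c,j\rangle},\qquad j=\mathrm{pr}\sum_\phi\bar\mu_\phi\,c_\phi,\qquad \bar\mu_\phi=\sum_lu_l\mu_l .
\]
Here $\mu_0,\dots,\mu_r$ are the successive weights in the face $\phi$.

The covariance is bounded on the support of $1^{(s)}$. So the terms with $2r$ insertions have total size $O\bigl(C^r(2r-1)!!/(2r)!\bigr)$, uniformly in $A_c$ and $B$. By Lemma \ref{lem:loc}(a) and dominated convergence, the limit $\varepsilon\to0$ may be taken inside the series and the simplex integrals.

Suppose that a root vector is inserted in the face $\phi$. Then $\bar\mu_\phi$ is a non-constant affine function on the simplex belonging to $\phi$. The variables of this simplex enter the $K_1$-part of $j$ only through the coefficient of one edge. When all other variables are fixed, at most one value of this coefficient makes the $K_1$-part a cycle. By \eqref{eq:bdry}, we have $j\notin\Image M$ outside a null set, and Lemma \ref{lem:loc}(b) shows that the term vanishes. The remaining terms are the expansion of the holonomies of the $\ct$-component.
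\end{proof}

\subsection{Step 2: Evaluation of the Abelian integral}

The holonomies are now $T$-valued. Let $\gamma_i$ be the color of $R_i$, and expand its character into weights $\alpha_i$. The $\ct$-component of $\check A$ has a purely imaginary covariance which does not depend on $B$. It produces a factor $e^{i\omega(\alpha)}$, where $\omega(\alpha)$ is a real linear combination of the numbers $\langle\alpha_i,\alpha_{i'}\rangle$. Under (NCP)' we have $\omega=0$, because the boundary loops of the ribbons do not contain two mutually dual edges.

The source of $A_c$ is $j=\sum_i\alpha_i\mathfrak l_i$, where $\mathfrak l_i$ is the mean of the two projected boundary loops of $R_i$. Let $\eta_i$ be the sum of the rungs of $R_i$, each directed from right to left. The computation in Sec.~5.3 of \cite{Ha7b} gives $\star_K\mathrm{pr}(\eta_i)=\mathfrak l_i$. It is carried out rung by rung and does not use (NH)'.

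If $\sum_i\alpha_i[\mathfrak l_i]\ne0$ in $H_1(\Sigma;\ct)$, then $j\notin\Image M$ by \eqref{eq:bdry}. Otherwise $\sum_i\alpha_i\eta_i=d_\cQ x$ for some $\Lambda$-valued function $x$ which is constant on the faces of $D$. This function is affine on each tetragon, since $d_\cQ x$ agrees on opposite sides. It is also constant on the tetragons containing $\sigma_0$. So $x$ satisfies Sec.~\ref{sec:hahn}(b), and $Mx=j$.

The vertical steps contribute as in Eq.~\eqref{eq:vert}. Their product is $\Gamma$-periodic in the constant part of $B$, since each ribbon has an integer winding number. Lemma \ref{lem:loc} now yields
\begin{equation}\label{eq:ab}
Z_{rig}(L)\sim\sum_{(\alpha_i)}e^{i\omega(\alpha)}\prod_im_{\gamma_i}(\alpha_i)\ \sum_x\Det(x/k)\prod_f\prod_{e\text{ rung of }f}q^{\nu(e)\Delta_f/N}.
\end{equation}
Here $x$ runs, modulo $k\Gamma$, over the $\Lambda_{reg}$-valued functions on the faces which increase by $\alpha_i$ from right to left across $R_i$. In particular $Z_{rig}(\emptyset)\sim|\cW|\,|\emptyset|\ne0$. This proves (i).

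\subsection{Step 3: Links without double points}

Assume (NCP)', so that the arcs are the components. Write $x(Y)=\tau_Yx'(Y)$ with $\tau_Y\in\cW_k$ and $x'(Y)\in\cP$, and set $\sigma_i=\tau_{Y_i^+}^{-1}\tau_{Y_i^-}$. This is the symmetry argument of \cite{dHH}. We have to keep track of which families $(\sigma_i)$ occur.

Consider the graph whose vertices are the faces and whose edges are the components. A family $(\sigma_i)$ occurs if and only if it is \emph{flat}, that is, if its oriented product around every cycle of this graph is $1$. Modulo $k\Gamma$, each flat family comes from exactly $|\cW|$ families $(\tau_Y)$. Moreover $\chi(Y)$ is congruent mod $2$ to the number of boundary circles of $Y$. Hence $\prod_Y\sgn(\tau_Y)^{\chi(Y)}=\prod_i\sgn(\sigma_i)$.

We use Eqs \eqref{eq:weyl} and \eqref{eq:ab}, Lemma \ref{lem:euler} and the $\cW$-invariance of $m_{\gamma_i}$, and we write $x$ for $x'$. The result is
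\begin{equation}\label{eq:flat}
\WLO_{rig}(L)=\frac1{|\emptyset|}\sum_{x\ \cP\text{-valued}}\prod_Yd(x(Y))^{\chi(Y)}\prod_iq^{w(i)\Delta_i}
\sum_{(\sigma_i)\text{ flat}}\prod_i\sgn(\sigma_i)\,m_{\gamma_i}\bigl(x(Y_i^+)-\sigma_ix(Y_i^-)\bigr).
\end{equation}
By Eqs \eqref{eq:shadow} and \eqref{eq:racah}, $|L|/|\emptyset|$ is the same expression with the flatness condition omitted.

Suppose that $\gamma_i$ is minuscule. A point of $\cP$ minus a weight of $\gamma_i$ lies in the closed alcove. So only $\sigma_i=1$ gives a non-zero factor. The separating components lie on no cycle of the graph. Under the hypothesis of (ii), every contributing family is therefore flat. This proves (ii).

\begin{remark}
For a positive link satisfying (NCP)', with arbitrary colors, no tetragon is passed twice. Steps 1 and 2 of Sec.~\ref{sec5} then also lead to Eq.~\eqref{eq:ab} with $\omega=0$. Hence $\WLO_\zeta$ and $\WLO_{rig}$ agree on these links.
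\end{remark}

\subsection{Step 4: The counterexamples}

Both of the following links can be realized by the construction in Sec.~5.0\,a).

For (iii), take two parallel non-separating ribbons at a constant level. Orient them so that the annulus between them lies to the left of both. The two faces have Euler characteristics $\chi(\Sigma)$ and $0$. By Eqs \eqref{eq:ab} and \eqref{eq:shadow},
\[
|\emptyset|\WLO_{rig}(L)=\sum_{x\in\cP}d(x)^{\chi(\Sigma)}\sum_{x'\in\Lambda_{reg}}m_\gamma(x'-x)^2,\qquad
|L|=\sum_{x\in\cP}d(x)^{\chi(\Sigma)}\sum_{x'\in\cP}N_\gamma(x,x')^2 .
\]
We always have $0\le N_\gamma(x,x')\le m_\gamma(x'-x)$. As $\gamma$ is not minuscule, its representation has a dominant weight $\mu\ne\gamma$, and $\mu$ lies in $\Lambda_+^k$ as well. Then $N_\gamma(\rho,\rho+\mu)=0<m_\gamma(\mu)$. So $\WLO_{rig}(L)>|L|/|\emptyset|$.

For (iv), take the knot $L_8$ of Sec.~\ref{sec:kink} and identify $\Lambda$ with $\bZ$. In Eq.~\eqref{eq:ab} the outer face has a value $x$, and the two lobes have the values $x+1$ and $x-1$, in either order. The factor $e^{i\omega}$ is the same in all terms. By Eq.~\eqref{eq:vert2}, so is the contribution of the vertical steps. Both have modulus $1$. Lemma \ref{lem:euler} and the identity $[x+1][x-1]=[x]^2-1$ give
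\[
\bigl|\WLO_{rig}(L_8)\bigr|=\frac{2\sum_{x=1}^{k-1}[x+1][x-1]}{\sum_{x=1}^{k-1}[x]^2}=2-\frac{4(k-1)}{k}\sin^2\frac\pi k .
\]
The modulus of \eqref{eq:kink} is $[2]=2-4\sin^2\frac{\pi}{2k}$. The two numbers differ, because $\frac{k-1}k\cdot4\cos^2\frac\pi{2k}\ge2$ for $k\ge3$. \qed

\section{Discussion \& Outlook}\label{sec7}

For $G=SU(n)$, all four factors of the shadow state sum now come from a rigorous integral in the torus gauge, at finite level and without a continuum limit. The $6j$-symbols arise in Eq.~\eqref{eq:JJ}, and their normalization comes from the determinant through Lemma \ref{lem:euler}. Lemma \ref{lem:abelian} shows why they are absent from $\WLO_{rig}$: the integration over $A_c$ removes every exchange of an off-diagonal field.

Our results stop short of the most general statement in the following respects.
\begin{itemize}
\item For groups other than $SU(n)$ we have no realization which works at double points.
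\item Colors other than $V$ are reached by cabling. We do not claim that inserting them directly into Eq.~\eqref{eq:hol} gives $|L|$ when there are double points.
\item The constant \eqref{eq:zeta} is a finite renormalization, determined by Theorem \ref{thm:main}(iii). We have not derived it from the continuum theory.
\item We do not treat the $BF_3$-variant sketched in Sec.~7 of \cite{Ha7b}.
\end{itemize}

\appendix
\section{Appendix: Turaev's shadow invariant}

Let $\mathcal C$ be the modular category of $U_q(\cG_\bC)$ at level $k-c_\cG$; see \cite{BK,Saw} for the facts about $\mathcal C$ used below. Its simple objects $V_x$, $x\in\cP$, have highest weight $x-\rho$, dimension $d(x)$ and twist $q^{|x|^2-|\rho|^2}$. The multiplicity of $V_{x'}$ in $V_{\gamma+\rho}\otimes V_x$ is given by the quantum Racah formula
\begin{equation}\label{eq:racah}
N_\gamma(x,x')=\sum_{\sigma\in\cW_k}\sgn(\sigma)\,m_\gamma(x'-\sigma x).
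\end{equation}

For a horizontally framed link with generic diagram $D$, the shadow invariant \cite{Tu2,Tu} is
\begin{equation}\label{eq:shadow}
|L|=\sum_{x:\{\text{faces}\}\to\cP}\ \prod_Yd(x(Y))^{\chi(Y)}\prod_fq^{w(f)(|x(Y_f^+)|^2-|x(Y_f^-)|^2)}\ \contr(x).
\end{equation}
The factor $\contr(x)$ is defined as follows. An arc $f$ of color $\gamma$ carries the space
\[
H_f=\Hom\bigl(V_{x(Y_f^+)},V_{\gamma+\rho}\otimes V_{x(Y_f^-)}\bigr).
\]
A circle contributes $\dim H_f$. For every other arc we sum over a basis of $H_f$, placed at its end, and the dual basis of morphisms in the opposite direction, placed at its beginning. Duality refers to the quantum trace of the composition. A double point contributes the quantum trace of the composition of its four morphisms, with the braiding or its inverse inserted according to its sign.

The number attached to a double point is the quantum $6j$-symbol, multiplied by the half twists which the double point contributes to the gleams of the adjacent faces. The numbers $w(f)$ make up the rest of the gleams. Thus Eq.~\eqref{eq:shadow} is the state sum in Appendix B of \cite{Ha7b}. By Chap.~X of \cite{Tu}, $|L|/|\emptyset|$ is the Reshetikhin-Turaev invariant of $(\Sigma\times S^1,L)$ divided by that of $\Sigma\times S^1$.

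The following evaluation is well known, cf. \cite{JMO,We,EV}. We include a proof in order to fix the normalization at roots of unity.

\begin{lemma}\label{lem:6j}
Let $G=SU(n)$, $k>n$ and $c=q-q^{-1}$, and let all colors be $V$. Then $\contr(x)=0$ unless \eqref{eq:state} holds. If it holds, then $\contr(x)=\prod_p\sR_p(x)/d(x(\sS_p))$.
\end{lemma}

\begin{proof}
In $\mathcal C$, the object $V\otimes V_x$ is the direct sum of those $V_{x+\eps_a}$ with $x+\eps_a\in\cP$. This gives the first claim, and shows that otherwise all $H_f$ are one-dimensional.

Let $v_x$ be a highest weight vector of the module $V_x$. Since $V_x$ is simple, a highest weight vector of $U\otimes V_x$ is determined by its \emph{leading part}, that is, by the coefficient of $v_x$ in $U$. Normalize $\Phi_{x,a}:V_{x+\eps_a}\to V\otimes V_x$ so that the image of $v_{x+\eps_a}$ has leading part $e_a$. For weight reasons its other terms involve only $e_{a'}$ with $a'<a$.

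At a double point put $\Phi_{ab}=(1\otimes\Phi_{x_\sE,a})\Phi_{x_\sE+\eps_a,b}$. Those of $\Phi_{ab}$, $\Phi_{ba}$ which are defined form a basis of $\Hom_{\mathcal C}(V_{x_\sW},V\otimes V\otimes V_{x_\sE})$, indexed by the intermediate value. Let $\check R$ be the braiding of $V\otimes V$. The double point contributes $d(x_\sW)$ times the matrix entry $(\check R^{\pm1})_{\sN\sS}$ in this basis. The normalization of the dual bases gives a factor $1/d(x(Y_f^+))$ for each arc. For the two incoming arcs these factors multiply to $1/(d(x_\sW)d(x_\sS))$. It remains to show that $(\check R^{\pm1})_{\sN\sS}=\sR^\pm$.

We have $\check R=q^{-1/n}\mathsf T$, where $\mathsf T-\mathsf T^{-1}=c$, and where $\mathsf T(e_b\otimes e_a)\in e_a\otimes e_b+\bC\,e_b\otimes e_a$ for $a\ne b$. Let $y_1$ be the double braiding of the second factor $V$ with $V_{x_\sE}$. Let $y_2$ be the double braiding of the first factor $V$ with $V\otimes V_{x_\sE}$. Then $y_2=\check Ry_1\check R$. Both $y_1$ and $y_2$ are diagonal in our basis, and their eigenvalues are quotients of twists. Taking the entry $\sN\sS$ of $y_2\check R^{-1}=\check Ry_1$ gives
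\[
(\check R^{-1})_{\sN\sS}=q^{-\Theta}\check R_{\sN\sS}.
\]
So it suffices to treat $\sR^+$.

For $x_\sN=x_\sS$, this relation and $\mathsf T^{-1}=\mathsf T-c$ give $\mathsf T_{\sS\sS}=c/(1-q^{-\Theta-2/n})$. These are the first two rows of \eqref{eq:table}.

Now suppose that $a>b$ and that both $\Phi_{ab}$ and $\Phi_{ba}$ are defined. The leading part of $\Phi_{ab}$ is $e_b\otimes e_a$, and that of $\Phi_{ba}$ lies in $e_a\otimes e_b+\bC\,e_b\otimes e_a$. Hence $\mathsf T\Phi_{ab}\in\Phi_{ba}+\bC\,\Phi_{ab}$. This is the third row.

Finally, the two diagonal entries $c/(1-q^{\pm2h})$ have sum $c$. So $\mathsf T^2=c\mathsf T+1$ implies that the product of the two off-diagonal entries is $1$ plus the product of the diagonal ones. This equals $\kappa(h)$, which gives the fourth row.
\end{proof}

\end{document}
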